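\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\imp}{\Rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\timp}{\mathbin{\tilde{\Rightarrow}}}
\newcommand{\tand}{\mathbin{\tilde{\wedge}}}
\newcommand{\tor}{\mathbin{\tilde{\vee}}}
\newcommand{\ttop}{\tilde{\top}}
\newcommand{\tbot}{\tilde{\bot}}
\newcommand{\tfa}{\tilde{\forall}}
\newcommand{\tex}{\tilde{\exists}}
\newcommand{\interp}[1]{\llbracket #1 \rrbracket}
\newcommand{\tup}[1]{\langle #1 \rangle}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\bu}{{\bullet}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\hr}{\rhd}
\newcommand{\mw}{\mathsf{w}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\mc}{\mathsf{c}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
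\newcommand{\SC}{\mathrm{SC}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\WN}{\mathrm{WN}}
\newcommand{\SNc}{\mathrm{SN}_{\mc}}
\newcommand{\WNc}{\mathrm{WN}_{\mc}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\LK}{\mathrm{LK}}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Weak Normalization Does Not Imply\\
Strong Normalization In Deduction Modulo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a theory in deduction modulo can be weakly
$\beta$-normalizing without being strongly $\beta$-normalizing. One
terminating rewrite rule is enough, and so is one recursive type added
to System $F_\omega$. Thus the Barendregt--Geuvers--Klop conjecture
does not extend from pure type systems to theories modulo. In
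contrast, when commuting conversions are included, weak normalization
implies strong normalization in every theory. We also show that strong
$\beta$-normalization does not imply cut elimination in the
intuitionistic sequent calculus, and that strong normalization with
commuting conversions does not imply classical consistency. These
results determine all the implications between eight usual properties,
from super-consistency to cut elimination.
\end{abstract}

\section{Introduction}

In {\em Deduction modulo} \cite{DHK,DW}, a theory is presented by
rewrite rules and propositions are identified when they have a common
reduct. All theories then share the same notion of cut and the same
proof reduction. Whether cuts can be eliminated depends on the theory,
and the question has several readings. One may ask that every provable
sequent have a cut-free proof, that every proof reduce to a cut-free
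one, or that every reduction terminate. One may ask this with or
without commuting conversions, and in natural deduction or in a
sequent calculus.

For {\em super-consistent} theories the distinctions do not matter.
Their proofs strongly normalize \cite{TVA} and their classical sequent
calculus has the cut elimination property \cite{AH}. Dowek and Hermant
\cite{DH} derived cut elimination from super-consistency by an
argument lying between the semantic and the reduction-based methods,
and they asked whether it could be made to give normalization. Behind
this lies the question of how far apart these properties really are.
Hermant \cite{Hermant} showed that cut elimination does not imply
normalization, and we know of no published separation between the
notions of normalization themselves. Whether strong normalization
implies super-consistency is listed as open in \cite{Survey}. Whether
weak normalization implies strong normalization is the counterpart,
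for theories modulo, of the Barendregt--Geuvers--Klop conjecture on
pure type systems \cite{Geuvers}, which is proved in a recent preprint
\cite{OpenAI}.

This paper determines how these properties are related. Our main
result is that, modulo the confluent and terminating rule
$$r \in r \;\lra\; \neg\,\forall y\,\neg\,\bigl(y \in r \imp
\forall p\,(r \in p \imp y \in p)\bigr)$$
every proof has a $\beta$-normal form, although some proof has an
infinite $\beta$-reduction. On the other hand, we prove that when
commuting conversions are added, weak and strong normalization
coincide in {\em every} theory. Two more rules show that strong
$\beta$-normalization does not imply cut elimination in the
intuitionistic sequent calculus, and that a theory may strongly
normalize with commuting conversions and be classically inconsistent.
In particular, such a theory is not super-consistent.

The three rules are built on the same idea. Each defines $r \in r$ by
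a proposition in which it implicitly occurs negatively, so no fixed
point theorem provides a model. But an algebra of reducibility
candidates satisfies identities that reflect the way proofs are
evaluated. In the right algebra, these identities make the denotation
of the right-hand side {\em independent} of that of $r \in r$.

Section \ref{sec:notions} recalls the notions we compare. Section
\ref{sec:cand} builds three algebras of candidates and Section
\ref{sec:counter} uses them for the three counterexamples. Section
\ref{sec:comm} contains the positive result and the classification.
In Section \ref{sec:stt}, we transfer the main example to simple type
theory and to System $F_\omega$, and we discuss related work.

\section{Normalization And Cut Elimination}\label{sec:notions}

This section fixes the definitions. Details can be found in
\cite{DW,TVA,DH}.

\subsection{Deduction Modulo}

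A {\em theory} is a language of predicate logic, possibly many-sorted,
with a confluent system of rules rewriting terms to terms and atomic
propositions to propositions. It has no axioms. We write $\equiv$ for
the congruence generated by the rules and $\neg A$ for $A \imp \bot$.
By confluence, two congruent non-atomic propositions have the same
head symbol and congruent immediate subformulas.

\begin{definition}[Proof-terms]
{\em Proof-terms} $\pi$, {\em introductions} $v$ and {\em
eliminations} $e$ are defined by
\begin{align*}
\pi &::= \alpha \mid v \mid \pi\,e\\
v &::= \lambda\alpha\,\pi \mid \tup{\pi_1,\dots,\pi_n} \mid \inj^n_i(\pi)\\
e &::= \ap(\pi) \mid \pr^n_i \mid [\alpha.\pi_1,\dots,\alpha.\pi_n]
\end{align*}
where $\alpha$ is a variable, $0 \le n \le 2$ and $1 \le i \le n$. An
elimination of the third form is called a {\em case}. A {\em stack} is
a finite sequence of eliminations.
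\end{definition}

We write $\pi\,\rho$ for $\pi\,\ap(\rho)$ and $\bu$ for $\pr^1_1$.
Proof-terms are taken up to renaming of bound variables. A {\em proof}
is a proof-term that can be typed, in some context, with the rules of
Figure \ref{fig:nd}. We have left the terms of the theory out of the
proof-terms for the quantifier rules. They neither create nor block a
redex, so this has no effect on normalization.

\begin{figure}[t]
\small
$$\begin{array}{c}
\dfrac{(\alpha:A)\in\Gamma}{\Gamma\vdash\alpha:A}\qquad
\dfrac{\Gamma\vdash\pi:A\quad A\equiv B}{\Gamma\vdash\pi:B}\qquad
\dfrac{}{\Gamma\vdash\tup{}:\top}\qquad
\dfrac{\Gamma\vdash\pi:\bot}{\Gamma\vdash\pi\,[\,]:C}\\[3ex]
\dfrac{\Gamma,\alpha:A\vdash\pi:B}{\Gamma\vdash\lambda\alpha\,\pi:A\imp B}\qquad
\dfrac{\Gamma\vdash\pi:A\imp B\quad\Gamma\vdash\rho:A}{\Gamma\vdash\pi\,\rho:B}\\[3ex]
\dfrac{\Gamma\vdash\pi_1:A_1\quad\Gamma\vdash\pi_2:A_2}
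      {\Gamma\vdash\tup{\pi_1,\pi_2}:A_1\wedge A_2}\qquad
\dfrac{\Gamma\vdash\pi:A_1\wedge A_2}{\Gamma\vdash\pi\,\pr^2_i:A_i}\qquad
\dfrac{\Gamma\vdash\pi:A_i}{\Gamma\vdash\inj^2_i(\pi):A_1\vee A_2}\\[3ex]
\dfrac{\Gamma\vdash\pi:A_1\vee A_2\quad\Gamma,\alpha:A_1\vdash\pi_1:C\quad
       \Gamma,\alpha:A_2\vdash\pi_2:C}
      {\Gamma\vdash\pi\,[\alpha.\pi_1,\alpha.\pi_2]:C}\\[3ex]
\dfrac{\Gamma\vdash\pi:A}{\Gamma\vdash\tup{\pi}:\forall x\,A}\;x\notin FV(\Gamma)\qquad
\dfrac{\Gamma\vdash\pi:\forall x\,A}{\Gamma\vdash\pi\,\bu:(t/x)A}\\[3ex]
\dfrac{\Gamma\vdash\pi:(t/x)A}{\Gamma\vdash\inj^1_1(\pi):\exists x\,A}\qquad
\dfrac{\Gamma\vdash\pi:\exists x\,A\quad\Gamma,\alpha:A\vdash\pi_1:C}
      {\Gamma\vdash\pi\,[\alpha.\pi_1]:C}\;x\notin FV(\Gamma,C)
\end{array}$$
\caption{Natural Deduction Modulo, With Proof-Terms}\label{fig:nd}
\end{figure}

\begin{definition}[Reductions]
The relation $\to_\beta$ is generated, in any context, by
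$$(\lambda\alpha\,\pi)\,\rho \to (\rho/\alpha)\pi \qquad\qquad
\tup{\pi_1,\dots,\pi_n}\,\pr^n_i \to \pi_i$$
$$\inj^n_i(\rho)\,[\alpha.\pi_1,\dots,\alpha.\pi_n] \to (\rho/\alpha)\pi_i$$
The relation $\to_\mc$ is generated by the {\em commuting conversions}
$$\pi\,[\alpha.\pi_1,\dots,\alpha.\pi_n]\,e \to
\pi\,[\alpha.\pi_1\,e,\dots,\alpha.\pi_n\,e]$$
where $\alpha$ is not free in $e$. Their union is written
$\to_{\beta\mc}$.
\end{definition}

Both relations preserve typing and, in a proof, every subterm of the
form $v\,e$ is a $\beta$-redex. These standard facts follow from the
confluence of the rewrite system.

\subsection{Models And Super-Consistency}

A full {\em truth values algebra} $\calB$ is a set $B$ with two
elements $\ttop$, $\tbot$, three binary operations $\timp$, $\tand$,
$\tor$, two functions $\tfa$, $\tex$ from $\wp(B)$ to $B$, and a set
of positive values closed under the deduction rules. The last
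condition is void when all values are declared positive. The algebra
is {\em ordered and complete} when $B$ is a complete lattice with top
$\ttop$ and bottom $\tbot$, the positive values are upward closed, and
the operations are monotone, except that $\timp$ is anti-monotone on
the left. For $\tfa$, monotonicity means that $\tfa\{a_i\}_i
\sqsubseteq \tfa\{b_i\}_i$ when $a_i \sqsubseteq b_i$ for all $i$, and
likewise for $\tex$. The Boolean algebra $\{0,1\}$ is an example.

A {\em $\calB$-structure} is a first-order structure with non-empty
domains whose predicates take their values in $B$. The denotation
$\interp{A}_\phi$ of a proposition under an assignment is computed
with the operations of $\calB$. For instance $\interp{\forall
x\,A}_\phi$ is $\tfa$ applied to the set of all the
$\interp{A}_{\phi+(d/x)}$. We have $\interp{(t/x)A}_\phi =
\interp{A}_{\phi+(\interp{t}_\phi/x)}$. The structure is a {\em model}
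of a theory when congruent expressions have the same denotation. It is
enough to check this on the rewrite rules.

\begin{definition}[Super-consistency]
A theory is {\em super-consistent}, or $\SC$, when every full, ordered
and complete truth values algebra carries a model of it.
\end{definition}

\subsection{Seven More Properties}

\begin{definition}[Normalization and cut elimination]
A theory is
\begin{itemize}
\item $\WN$ (resp.\ $\WNc$) if every proof has a normal form for
$\to_\beta$ (resp.\ $\to_{\beta\mc}$),
\item $\SN$ (resp.\ $\SNc$) if no proof has an infinite reduction for
$\to_\beta$ (resp.\ $\to_{\beta\mc}$),
\item $\CE$ if every provable sequent has a proof with no subterm of
the form $v\,e$,
\item $\LJ$ (resp.\ $\LK$) if the cut rule is redundant in the
intuitionistic (resp.\ classical) sequent calculus modulo $\equiv$.
\end{itemize}
\end{definition}

The sequent calculi modulo are those of Gentzen, with propositions
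taken up to $\equiv$. The intuitionistic one proves the same sequents
as natural deduction modulo \cite{DW}. The property $\CE$ is the cut
elimination property of \cite{DH}. The following implications are
standard.

\begin{proposition}\label{prop:easy}
$\SNc \Longrightarrow \SN \Longrightarrow \WN \Longrightarrow \CE$, and
$\SNc \Longrightarrow \WNc \Longrightarrow \LJ \Longrightarrow \CE$.
\end{proposition}

\begin{proof}
Only the last two implications are not immediate. They are given by
the usual translations \cite{Prawitz}. A $\beta\mc$-normal proof is an
introduction or has the form $\alpha\,e_1 \dots e_k$, where only $e_k$
may be a case. It is translated without cuts, with right rules for
introductions and left rules for $e_1, \dots, e_k$. Conversely, the
translation of a left rule builds a term $\alpha\,e$ or substitutes
such a term for a variable. This never creates a subterm $v\,e$.
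\end{proof}

\begin{proposition}\label{prop:provable}
Consider a theory with one rule $R \lra A$, where $R$ and $A$ are
closed. If $A$ is provable in intuitionistic (resp.\ classical)
predicate logic, then the theory is $\LJ$ (resp.\ $\LK$).
\end{proposition}

\begin{proof}
In predicate logic $R$ implies $R \Leftrightarrow A$. So, if $\Gamma
\vdash \Delta$ is provable modulo the rule, then $R, \Gamma \vdash
\Delta$ is provable in predicate logic, and by Gentzen's theorem it
has a cut-free proof. Delete from this proof the hypothesis $R$ and
its ancestors. As $R$ is atomic, this only removes some structural
rules and turns some axioms into sequents with $R$ on the right. Since
$R \equiv A$, these sequents have cut-free proofs modulo the rule.
\end{proof}

\begin{proposition}\label{prop:old}
$\LJ$ does not imply $\WN$, and $\LK$ does not imply $\CE$.
\end{proposition}

\begin{proof}
The first fact is due to Hermant \cite{Hermant}, see also \cite{AH}.
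The theory $R \lra (R \imp R)$ is $\LJ$ by Proposition
\ref{prop:provable}, and
$(\lambda\alpha\,\alpha\,\alpha)(\lambda\alpha\,\alpha\,\alpha)$ is a
proof in it. The theory $R \lra (R \imp (Q \vee \neg Q))$ is $\LK$ for
the same reason, and the same term is a closed proof of $Q \vee \neg
Q$. A closed proof with no subterm $v\,e$ is an introduction, so $\CE$
would give a proof of $Q$ or of $\neg Q$. But the theory has
$\{0,1\}$-valued models with either value for $Q$.
\end{proof}

\section{Three Algebras Of Candidates}\label{sec:cand}

We carry out one construction in three {\em modes} $\mw$, $\ms$ and
$\mc$, designed for $\WN$, $\SN$ and $\SNc$ respectively. It adapts
the method of Tait and Girard \cite{Girard}, in the form given by
Dowek and Werner \cite{DW}, and uses an inductive description of
normalizing terms as in \cite{RS,JM}. Proof-terms are not assumed to
be typed.

\subsection{Successors And Side Terms}

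Every proof-term can be written in a unique way as $h\,E$, where $h$
is a variable or an introduction and $E$ is a stack. There are four
possibilities.
\begin{itemize}
\item It is an introduction.
\item It has the form $\alpha\,E$. We call it {\em inert}.
\item It has the form $v\,e\,E'$, where $v\,e$ is a $\beta$-redex with
contractum $\rho$. We call $\rho\,E'$ its {\em head reduct} and write
$v\,e\,E' \hr \rho\,E'$.
\item It has the form $v\,e\,E'$, where $v\,e$ is not a $\beta$-redex.
We call it a {\em clash}.
\end{itemize}

\begin{definition}[Components and branches]
The {\em components} of an introduction or of an elimination are its
immediate subterms, where the bound variable, if there is one, is
replaced by an arbitrary variable. The components of $h\,E$ are those
of the members of $E$, together with those of $h$ when $h$ is an
introduction.

If $\pi = \tau\,e\,E'$, where $e$ is a case, and $\rho$ is a component
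of $e$, then $\rho\,E'$ is a {\em branch} of $\pi$.
\end{definition}

For instance, the components of $\lambda\alpha\,\pi$ are the terms
$(\gamma/\alpha)\pi$, the only component of $\ap(\rho)$ is $\rho$, and
$\pr^n_i$ has none. Passing to a branch is a form of the
ultra-reduction of \cite{DW}.

\begin{definition}[The set $N$]
In each mode, the {\em successors} and the {\em side terms} of a
proof-term are given by the following table.
\begin{center}
\upshape
\begin{tabular}{c|l|l}
mode & successors & side terms\\
\hline
$\mw$ & head reduct, if any & components, if there is no head reduct\\
$\ms$ & head reduct, if any & components\\
$\mc$ & head reduct, if any, and branches & components
\end{tabular}
\end{center}
The set $N$ is the smallest set that contains a proof-term as soon as
this term is not a clash and all its successors and side terms are in
$N$.
\end{definition}

Conversely, an element of $N$ is not a clash, and its successors and
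side terms are in $N$. An introduction has no successors, and it is in
$N$ if and only if its components are.

\begin{proposition}\label{prop:closure}
Say that a proof-term is {\em good} in mode $\mw$ if it has a
$\beta$-normal form, in mode $\ms$ if it is strongly
$\beta$-normalizing, and in mode $\mc$ if it is strongly
$\beta\mc$-normalizing. If all the successors and side terms of a
proof-term $\pi$ are good, then so is $\pi$. In particular, all the
elements of $N$ are good.
\end{proposition}

\begin{proof}
Write $\pi = h\,E$. In mode $\mw$, either $\pi$ reduces to its head
reduct, or all its $\beta$-redexes lie in the immediate subterms of
$h$ and of the members of $E$, and normalizing these subterms gives a
normal form.

In mode $\mc$, these subterms are strongly normalizing. Let $s$ be the
sum of the lengths of their longest reductions. By induction on the
length of $E$, then on $s$, we show that every one-step reduct $\pi'$
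of $\pi$ is good.
\begin{itemize}
\item If $\pi'$ is the head reduct, it is good by hypothesis.
\item If the step takes place in one of these subterms, each successor
or side term of $\pi'$ is a reduct, in zero or more steps, of the
corresponding one of $\pi$. The length of $E$ is unchanged and $s$
decreases, so the induction hypothesis applies.
\item Otherwise $\pi = h\,E_1\,[\alpha.\pi_1,\dots,\alpha.\pi_n]\,e\,E_2$
and $\pi' = h\,E_1\,[\alpha.\pi_1\,e,\dots,\alpha.\pi_n\,e]\,E_2$. The
new components $((\gamma/\alpha)\pi_i)\,e$ are subterms of branches of
$\pi$. Each successor of $\pi'$ is a successor of $\pi$, or is
obtained from one by the same conversion. The stack is shorter, so the
induction hypothesis applies.
\end{itemize}
In mode $\ms$ the argument is the same, without the last case.
\end{proof}

\subsection{The Algebra Of Candidates}

Fix one of the three modes.

\begin{definition}[Candidate]
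A {\em candidate} is a subset $a$ of $N$ such that, if $\pi \in N$ is
not an introduction and all its successors are in $a$, then $\pi \in
a$. We write $C$ for the set of candidates.
\end{definition}

Every candidate contains the variables. Any intersection of candidates
is a candidate, the empty intersection being $N$.

\begin{definition}[Values]
The {\em values} of $\pi$ are the introductions that can be reached
from $\pi$ by passing to a successor zero or more times. If $V
\subseteq N$ is a set of introductions, $\cl(V)$ is the set of the
elements of $N$ all of whose values are in $V$.
\end{definition}

\begin{proposition}\label{prop:cl}
The set $\cl(V)$ is the smallest candidate containing $V$. The
operation $\cl$ commutes with intersections of non-empty families. In
modes $\mw$ and $\ms$, we also have $\cl(V \cup V') = \cl(V) \cup
\cl(V')$.
\end{proposition}

\begin{proof}
The only value of an introduction is itself, and the values of any
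other term are those of its successors. So $\cl(V)$ is a candidate
containing $V$. If $a$ is another one, induction on $\pi \in N$ shows
that $\pi \in \cl(V)$ implies $\pi \in a$. The statement on
intersections is immediate. In modes $\mw$ and $\ms$, a term has at
most one successor, hence at most one value, which gives the statement
on unions.
\end{proof}

\begin{definition}[Quotient by an elimination]
An elimination $e$ is {\em suitable} for a candidate $c$ if its
components are in $N$ and, when $e$ is a case, in $c$. We then let
$c/e = \{\pi \in N \mid \pi\,e \in c\}$.
\end{definition}

\begin{proposition}\label{prop:quotient}
If $e$ is suitable for $c$, then
\begin{itemize}
\item $c/e$ is a candidate,
\item if $v \in N$ is an introduction and $v\,e$ is a $\beta$-redex
whose contractum is in $c$, then $v \in c/e$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\pi \in N$ be a term that is not an introduction and whose
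successors are in $c/e$. The term $\pi\,e$ is neither an introduction
nor a clash, and it has a head reduct exactly when $\pi$ has one. Its
successors are the terms $\pi'\,e$, for $\pi'$ a successor of $\pi$,
and also the components of $e$ if the mode is $\mc$ and $e$ is a case.
They are all in $c$. Its side terms are side terms of $\pi$ or
components of $e$, so they are in $N$. Thus $\pi\,e$ is in $N$, and
then in $c$.

Similarly, the successors of $v\,e$ are its contractum and possibly
the components of the case $e$, and its side terms are components of
$v$ or of $e$. Thus $v\,e$ is in $N$, and then in $c$.
\end{proof}

\begin{definition}[The algebra of candidates]
For $a, b \in C$ and $S \subseteq C$, let
\begin{align*}
\ttop &= N & \tbot &= \cl(\emptyset)\\
a \tand b &= (a/\pr^2_1) \cap (b/\pr^2_2) &
a \tor b &= \cl\bigl(\inj^2_1(a) \cup \inj^2_2(b)\bigr)\\
\tfa\,S &= \bigl({\textstyle\bigcap} S\bigr)/\bu &
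\tex\,S &= \cl\bigl(\inj^1_1({\textstyle\bigcup} S)\bigr)
\end{align*}
$$a \timp b = \bigcap_{\rho \in a} b/\ap(\rho) =
\{\pi \in N \mid \pi\,\rho \in b \mbox{ for all } \rho \in a\}$$
where $\inj^n_i(X)$ is the image of the set $X$ by $\inj^n_i$.
\end{definition}

By Propositions \ref{prop:cl} and \ref{prop:quotient}, these sets are
candidates. With all values positive and inclusion as the order, we
get a full, ordered and complete truth values algebra. We call it
$\calC_\mw$, $\calC_\ms$ or $\calC_\mc$ according to the mode.

\subsection{Normalization}

\begin{proposition}[Adequacy]\label{prop:adequacy}
A theory that has a model valued in $\calC_\mw$ (resp.\ $\calC_\ms$,
$\calC_\mc$) is $\WN$ (resp.\ $\SN$, $\SNc$). In particular, $\SC$
implies $\SNc$.
\end{proposition}

\begin{proof}
We show by induction on the derivation of $\Gamma \vdash \pi : A$ that
$\sigma\pi \in \interp{A}_\phi$, for every assignment $\phi$ and every
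substitution $\sigma$ such that $\sigma\alpha \in \interp{B}_\phi$ for
all $(\alpha : B) \in \Gamma$. Bound variables are chosen away from
$\sigma$.
\begin{itemize}
\item The axiom rule is immediate, and the conversion rule holds
because the structure is a model. The eliminations of $\imp$, $\wedge$
and $\forall$ follow from the definition of the operations.

\item For the introduction of $A \imp B$, the induction hypothesis
gives $(\rho/\alpha)\sigma\pi \in \interp{B}_\phi$ for all $\rho \in
\interp{A}_\phi$. Taking variables for $\rho$ shows that
$\lambda\alpha\,\sigma\pi \in N$, and we conclude with the second
point of Proposition \ref{prop:quotient}. The introductions of
$\wedge$ and $\forall$ are similar. For $\forall$, we use the
induction hypothesis with all the assignments $\phi + (d/x)$. For
$\top$, we have $\tup{} \in N$.

\item For the introductions of $\vee$ and $\exists$, the denotation of
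the conclusion is defined as a set $\cl(V)$, and the induction
hypothesis says that the term is in $V$.

\item The eliminations of $\bot$, $\vee$ and $\exists$ build a term
$\pi\,e$, where $e$ is a case. Let $c$ be the denotation of the
conclusion and $\cl(V)$ that of the major premise, with $V$ as in the
definition of $\tbot$, $\tor$ or $\tex$. By the induction hypothesis
for the minor premises, the components of $\sigma e$ are in $c$, and
so is the contractum of $v\,(\sigma e)$ for every $v \in V$. For
$\exists$, this uses the assignments $\phi + (d/x)$ and the side
condition on $x$. By Proposition \ref{prop:quotient}, $c/\sigma e$ is
a candidate containing $V$. So it includes $\cl(V)$, and hence
contains $\sigma\pi$.
\end{itemize}
As candidates contain the variables, we may take the identity for
$\sigma$. Thus every proof is in $N$, and Proposition
\ref{prop:closure} applies.
\end{proof}

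\section{Three Counterexamples}\label{sec:counter}

\subsection{The Theories And Their Structures}

Consider the language with a constant $r$, a binary predicate symbol
$\in$ and a unary predicate symbol $P$. We write $r \doteq y$ for
Leibniz equality $\forall p\,(r \in p \imp y \in p)$.

\begin{definition}[The theories $\calT_1$, $\calT_2$ and $\calT_3$]
Each theory has one rule:
\begin{align*}
(\calT_1)\qquad r \in r &\lra \neg\,\forall y\,\neg\,(y \in r \imp r \doteq y)\\
(\calT_2)\qquad r \in r &\lra \exists y\,\forall u\,
\bigl((P(u) \wedge r \doteq y) \vee (\neg P(u) \wedge \neg (y \in r))\bigr)\\
(\calT_3)\qquad r \in r &\lra \exists y\,
\bigl(\forall p\,(\neg (r \in p) \vee y \in p) \wedge \neg (y \in r)\bigr)
\end{align*}
\end{definition}

The atom $r \in r$ is closed and does not occur in the right-hand
sides. So these systems are terminating and orthogonal, hence
confluent. The device of hiding a self-reference behind Leibniz
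equality comes from the terminating counterexample to cut elimination
of Dowek and Werner \cite{DW}.

\begin{definition}[The structure $\calM_a$]
Fix a mode and a candidate $a$. The domain of $\calM_a$ consists of
the pairs of candidates and of one more element $\hat r$, which
interprets $r$. The symbol $P$ is interpreted by the constant function
$\ttop$. The symbol $\in$ is interpreted by
$$\hat\in(\hat r, \hat r) = a \qquad \hat\in(\hat r, (c,d)) = c \qquad
\hat\in(m, \hat r) = \tbot \qquad \hat\in(m, (c,d)) = d$$
where $m$ is any element other than $\hat r$.
\end{definition}

Let
$$I = \tfa\,\{c \timp c \mid c \in C\} \qquad\qquad
J = \tfa\,\{c \timp d \mid c, d \in C\}$$
so that $J \subseteq I$. In $\calM_a$, there are two situations for
the variable $y$.
\begin{itemize}
\item If $y$ is assigned $\hat r$, then $y \in r$ denotes $a$. As $p$
varies, the denotations of $r \in p$ and $y \in p$ run through all the
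pairs $(c,c)$. So $r \doteq y$ denotes $I$.
\item Otherwise $y \in r$ denotes $\tbot$. As $p$ varies, the
denotations of $r \in p$ and $y \in p$ run through all the pairs
$(c,d)$. So $r \doteq y$ denotes $J$.
\end{itemize}
For each rule we shall show that, in the appropriate mode, the
right-hand side denotes in $\calM_a$ a candidate $a_0$ that does not
depend on $a$. The structure $\calM_{a_0}$ is then a model.

\subsection{Weak Normalization Without Strong Normalization}

Apply a proof of $y \in r \imp r \doteq y$ to a variable. It may
return a proof of reflexivity, and then it returns one whatever its
argument is. Or it may get stuck, and then it behaves as it could if
$y$ were different from $r$. In neither case does the denotation of $r
\in r$ matter. The next proposition makes this precise.

\begin{proposition}[Key lemma]\label{prop:key}
In $\calC_\mw$, for every candidate $a$,
$$(a \timp I) \cup (\tbot \timp J) \;=\; \tbot \timp I$$
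\end{proposition}

\begin{proof}
The relation $\hr$ is deterministic, and it is preserved by
substitution and by appending a stack. In mode $\mw$, a term with a
head reduct has no side terms. So a candidate contains every term that
head reduces to one of its elements. The head reduction of an element
of $N$ stays in $N$ and ends with an introduction or an inert term,
and $\tbot$ consists of the elements of $N$ for which it ends with an
inert term.

The left-hand side is included in the right-hand side because $\tbot
\subseteq a$ and $J \subseteq I$. Conversely, let $\pi \in \tbot \timp
I$, and let $\alpha$ and $\gamma$ be distinct variables not free in
$\pi$. Then $\pi\,\alpha \in I$, hence $\pi\,\alpha\,\bu\,\gamma \in
\tbot$. So there are a variable $\xi$ and a stack $E$ such that
\begin{equation}\label{eq:test}
\pi\,\alpha\,\bu\,\gamma \;\hr^*\; \xi\,E
\end{equation}

{\em First case: $\xi \neq \gamma$.} Let $\rho \in \tbot$, let $c$ and
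$d$ be candidates and let $\rho' \in c$. Since $\pi\,\rho \in I$, the
terms $\pi\,\rho$, $\pi\,\rho\,\bu$ and $\pi\,\rho\,\bu\,\rho'$ are in
$N$. Substitute $\rho$ for $\alpha$ and $\rho'$ for $\gamma$ in
(\ref{eq:test}). We see that $\pi\,\rho\,\bu\,\rho'$ head reduces to a
term $\rho\,E'$ if $\xi = \alpha$, and to a term $\xi\,E'$ otherwise.
As $\rho$ head reduces to an inert term, so does
$\pi\,\rho\,\bu\,\rho'$ in both situations. Hence
$\pi\,\rho\,\bu\,\rho' \in \tbot \subseteq d$. This shows that
$\pi\,\rho \in J$, and thus that $\pi \in \tbot \timp J$.

{\em Second case: $\xi = \gamma$.} As $\tup{} \in \ttop$, the term
$\pi\,\alpha\,\bu\,\tup{}$ is in $N$. It head reduces to $\tup{}\,E'$,
where $E'$ is an instance of $E$, so $\tup{}\,E'$ is not a clash. But
no elimination forms a redex with $\tup{}$. Therefore $E$ is empty.

The reduction (\ref{eq:test}) must then consume the two eliminations
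that follow $\pi\,\alpha$. Head reduction consumes an elimination only
when the term before it has become a matching introduction. So there
are terms $\tau$ and $\tau'$ such that
$$\pi\,\alpha \hr^* \tup{\tau} \qquad\quad
\tau \hr^* \lambda\gamma\,\tau' \qquad\quad \tau' \hr^* \gamma$$
Let $\rho$ be any proof-term. Renaming $\gamma$ if it is free in
$\rho$, and substituting $\rho$ for $\alpha$, we get
$$\pi\,\rho \hr^* \tup{\tau_\rho} \qquad\quad
\tau_\rho \hr^* \lambda\gamma\,\tau'_\rho \qquad\quad
\tau'_\rho \hr^* \gamma$$
For every candidate $c$ and every $\rho' \in c$, the term
$(\rho'/\gamma)\tau'_\rho$ head reduces to $\rho'$, so it is in $c$.
Hence $\lambda\gamma\,\tau'_\rho$ is in $N$ and, by Proposition
\ref{prop:quotient}, in $c \timp c$. So $\tau_\rho \in c \timp c$ for
every $c$. By the same proposition $\tup{\tau_\rho} \in I$, and
finally $\pi\,\rho \in I$. As $\rho$ was arbitrary, $\pi \in a \timp
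I$.
\end{proof}

\begin{theorem}\label{thm:one}
The theory $\calT_1$ is $\WN$, but it is not $\SN$.
\end{theorem}

\begin{proof}
We work in mode $\mw$. In $\calM_a$, the proposition $\forall
y\,\neg\,(y \in r \imp r \doteq y)$ denotes $X/\bu$, where
$$X = \bigl((a \timp I) \timp \tbot\bigr) \cap
\bigl((\tbot \timp J) \timp \tbot\bigr)$$
The set $X$ consists of the $\pi \in N$ such that $\pi\,\rho \in
\tbot$ for all $\rho \in (a \timp I) \cup (\tbot \timp J)$. By
Proposition \ref{prop:key}, $X = (\tbot \timp I) \timp \tbot$. So the
right-hand side of the rule denotes
\begin{equation}\label{eq:a0}
a_0 = \tfa\,\{(\tbot \timp I) \timp \tbot\} \timp \tbot
\end{equation}
whatever $a$ is. Thus $\calM_{a_0}$ is a model, and $\calT_1$ is $\WN$
by Proposition \ref{prop:adequacy}.

We now build an infinite reduction, in the context
$$\xi : \forall y\,(y \in r), \qquad \zeta : \forall y\,\neg\,(r \doteq y)$$
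Let $\rho$ be a proof of $r \in r$ and assume $\nu : y \in r \imp r
\doteq y$. Then $\nu\,(\xi\,\bu)$ proves $r \doteq y$. Instantiating
$p$ with $r$, we see that $\nu\,(\xi\,\bu)\,\bu\,\rho$ proves $y \in
r$, so $\nu$ can be applied to it. This gives the first of the
following typings, and the others are immediate.
$$\begin{array}{rclcl}
G(\rho) &=& \bigl\langle\lambda\nu\;\zeta\,\bu\,
\bigl(\nu\,(\nu\,(\xi\,\bu)\,\bu\,\rho)\bigr)\bigr\rangle
&:& \forall y\,\neg\,(y \in r \imp r \doteq y)\\[0.5ex]
\refl &=& \tup{\lambda\gamma\,\gamma} &:& r \doteq r\\[0.5ex]
F &=& \lambda\alpha\,\bigl((\lambda\gamma\,\refl)\,(\alpha\;G(\alpha))\bigr)
&:& r \in r \imp r \doteq r\\[0.5ex]
D &=& \lambda\kappa\,(\kappa\,\bu\,F) &:& r \in r\\[0.5ex]
\Omega &=& D\;G(D) &:& \bot
\end{array}$$
We have $F\,\rho \to_\beta^* \refl$ and $\refl\,\bu\,\rho \to_\beta^*
\rho$ for every $\rho$. Hence
\begin{align*}
\Omega \;\to_\beta\; G(D)\,\bu\,F
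&\;\to_\beta^*\; \zeta\,\bu\,\bigl(F\,(F\,(\xi\,\bu)\,\bu\,D)\bigr)\\
&\;\to_\beta^*\; \zeta\,\bu\,(F\,D)
\;\to_\beta\; \zeta\,\bu\,\bigl((\lambda\gamma\,\refl)\,\Omega\bigr)
\end{align*}
The last term contains $\Omega$, so the reduction can be repeated
forever.
\end{proof}

\begin{remark}
The normal form of $\Omega$ is $\zeta\,\bu\,\refl$. The proof $\Omega$
uses only the rules for $\imp$ and $\forall$, so the theorem also
holds in minimal deduction modulo, with $\bot$ read as an atom.
Moreover, the right-hand side of the rule is provable in
intuitionistic predicate logic, by taking $y = r$. By Proposition
\ref{prop:provable}, $\calT_1$ is therefore both $\LJ$ and $\LK$.
\end{remark}

\subsection{Strong Normalization Without Cut Elimination In Sequent Calculus}

The second example uses the fact that, without commuting conversions,
a proof of a disjunction yields at most one of the two disjuncts.

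\begin{theorem}\label{thm:two}
The theory $\calT_2$ is $\SN$, but it is neither $\LJ$ nor $\LK$.
\end{theorem}

\begin{proof}
We work in mode $\ms$ and let $b = \ttop \timp \tbot$. In $\calM_a$,
the denotation of the disjunction in the rule does not depend on $u$.
According to the value of $y$, it is one of
\begin{align*}
X_1 &= (\ttop \tand I) \tor \bigl(b \tand (a \timp \tbot)\bigr)\\
X_2 &= (\ttop \tand J) \tor \bigl(b \tand (\tbot \timp \tbot)\bigr)
\end{align*}
We have $J \subseteq I$ and $(a \timp \tbot) \subseteq (\tbot \timp
\tbot)$. As $\cl$ commutes with binary unions (Proposition
\ref{prop:cl}), the union of $X_1$ and $X_2$ is
$$X_0 = (\ttop \tand I) \tor \bigl(b \tand (\tbot \timp \tbot)\bigr)$$
Hence $(X_1/\bu) \cup (X_2/\bu) = X_0/\bu$, and the right-hand side of
the rule denotes $\tex\,\{X_0/\bu\}$. This does not depend on $a$, so
$\calT_2$ has a $\calC_\ms$-valued model and is $\SN$.

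Now let $\Gamma$ be the context $\forall u\,(P(u) \vee \neg P(u)),\;
P(x),\; \neg P(x')$. Assume $\Gamma$ and $r \in r$, and let $y$ be
given by the rule. Taking $u = x$ yields $r \doteq y$, and hence $y
\in r$. Taking $u = x'$ yields $\neg (y \in r)$. Thus $\Gamma \vdash
\neg (r \in r)$ is provable. Using this, the right-hand side of the
rule follows from $\Gamma$ with $y = r$, by cases on $P(u) \vee \neg
P(u)$. So $\Gamma \vdash \bot$ is provable intuitionistically.

A proposition in which the symbol $\in$ does not occur is congruent
only to itself. So, going up from the root, this symbol occurs nowhere
in a cut-free sequent calculus proof of $\Gamma \vdash \bot$. Such a
proof, intuitionistic or classical, would be a proof in plain
predicate logic. This is impossible, as $\Gamma$ is satisfiable.
\end{proof}

\subsection{Strong Normalization Without Classical Consistency}

In mode $\mc$ a term may have several values, and the previous
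argument is lost. But $\cl$ still commutes with intersections. The
consequence drawn below is an analogue, for candidates, of the
uniformity principle of realizability \cite{TvD}.

\begin{theorem}\label{thm:three}
The theory $\calT_3$ is $\SNc$, but it is classically inconsistent. It
is neither $\LK$ nor $\SC$.
\end{theorem}

\begin{proof}
We work in mode $\mc$. The maps $\inj^2_1$ and $\inj^2_2$ are
injective and have disjoint images. So Proposition \ref{prop:cl}
gives, for non-empty families,
$$\bigcap_i\,(a_i \tor b_i) =
\Bigl(\bigcap_i a_i\Bigr) \tor \Bigl(\bigcap_i b_i\Bigr)$$
In particular
$$\bigcap_{c \in C}\,\bigl((c \timp \tbot) \tor c\bigr) =
\bigcap_{c,d \in C}\,\bigl((c \timp \tbot) \tor d\bigr)$$
Thus, in $\calM_a$, the proposition $\forall p\,(\neg (r \in p) \vee y
\in p)$ denotes a candidate $L$ that depends neither on $y$ nor on
$a$. The right-hand side of the rule denotes
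$$\tex\,\bigl\{L \tand (a \timp \tbot),\; L \tand (\tbot \timp \tbot)\bigr\}
= \tex\,\bigl\{L \tand (\tbot \timp \tbot)\bigr\}$$
because the first candidate is included in the second. This does not
depend on $a$, so $\calT_3$ has a $\calC_\mc$-valued model and is
$\SNc$.

Assume $r \in r$ and let $y$ be given by the rule. Taking $p = r$
yields $y \in r$, which contradicts $\neg (y \in r)$. So $\neg (r \in
r)$ is provable. With the excluded middle, the right-hand side of the
rule then holds for $y = r$, and so $r \in r$ is provable too. Hence
the empty sequent is classically provable, although it has no cut-free
proof, and the theory has no $\{0,1\}$-valued model.
\end{proof}

\section{Commuting Conversions}\label{sec:comm}

We now prove that $\WNc$ implies $\SNc$ in every theory. Following
Nederpelt \cite{Nederpelt} and Klop \cite{Klop}, we modify a proof so
that its normal form keeps a trace of whatever a reduction could
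erase. Their constructions extend the calculus. Here the trace is
stored in a case on a variable, which the commuting conversions move
out of the way. The modified term is then a proof in the {\em same}
theory.

\subsection{The Size Of The Normal Form}

Confluence with commuting conversions is known for natural deduction
proofs (see for instance \cite{Ando}). We need it for untyped terms.

\begin{proposition}\label{prop:confluence}
The relation $\to_{\beta\mc}$ is confluent on proof-terms.
\end{proposition}

\begin{proof}
The relation $\to_\beta$ is confluent, being defined by an orthogonal
system \cite{Klop}.

For $\to_\mc$, define $\pi * e$ as $\tau\,[\alpha.\pi_1 * e, \dots,
\alpha.\pi_n * e]$ if $\pi = \tau\,[\alpha.\pi_1,\dots,\alpha.\pi_n]$,
and as $\pi\,e$ otherwise. By induction on $\pi$, we have $\pi\,e
\to_\mc^* \pi * e$ and
$$(\pi * [\alpha.\rho_1,\dots,\alpha.\rho_n]) * e =
\pi * [\alpha.\rho_1 * e,\dots,\alpha.\rho_n * e]$$
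Define $\pi^\downarrow$ by $(\pi\,e)^\downarrow = \pi^\downarrow *
e^\downarrow$, and homomorphically on the other constructions. Then
$\pi \to_\mc^* \pi^\downarrow$, and $\pi \to_\mc \rho$ implies
$\pi^\downarrow = \rho^\downarrow$. So $\to_\mc$ is confluent.

Let $\rightrightarrows$ be parallel $\beta$-reduction. We claim that
if $\pi \rightrightarrows \pi'$ and $\pi \to_\mc \rho$, then there is
a term $\rho'$ such that $\pi' \to_\mc^* \rho'$ and $\rho
\rightrightarrows \rho'$. The proof is by induction on $\pi$. If the
conversion is not at the root, we use the induction hypothesis and the
compatibility of $\to_\mc^*$ with substitution. Otherwise $\pi =
\tau\,e\,e'$, where $e$ is a case, and $\pi$ itself is not a
$\beta$-redex. If the parallel step does not contract $\tau\,e$, we
get $\rho'$ by converting $\pi'$ at the root. If it does, then $\rho
\rightrightarrows \pi'$.

It follows that $\to_\beta^*$ and $\to_\mc^*$ commute. By the
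Hindley--Rosen lemma \cite{Barendregt}, the union of two commuting
confluent relations is confluent.
\end{proof}

Let $|\pi|$ be the number of nodes of the $\beta\mc$-normal form of
$\pi$, or $\infty$ if there is none. By Proposition
\ref{prop:confluence}, it is well defined and invariant under
reduction.

Substituting a term of the form $\gamma\,\bu \dots \bu$ for a free
variable neither creates nor destroys a redex. So the reductions of a
term and of such an instance correspond step by step. In particular,
$|\pi|$ is unchanged when a variable is substituted for a variable.

\subsection{Proofs With Holes}

We reserve a variable $\omega$, which is never bound.

\begin{definition}[Proof with holes]
A {\em proof with holes} is a proof-term that can be typed with the
rules of Figure \ref{fig:nd} and the additional rule $\Gamma \vdash
\omega : A$, for all $\Gamma$ and $A$.
\end{definition}

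\begin{proposition}\label{prop:holes}
In a $\WNc$ theory, $|\pi|$ is finite for every proof with holes
$\pi$.
\end{proposition}

\begin{proof}
Let $\pi_0$ be obtained by replacing the occurrences of $\omega$ in
$\pi$ by distinct new variables $\omega_j$. Let $A_j$ be the
proposition given to the $j$-th occurrence, and declare $\omega_j$ as
a proof of the universal closure of $A_j$. Then $\omega_j\,\bu \dots
\bu$, with one $\bu$ for each added quantifier, proves $A_j$.
Substituting these terms for the $\omega_j$ in $\pi_0$ gives a proof,
because the new hypotheses are closed and do not affect the side
conditions. This proof has a normal form. Hence so does $\pi_0$, and
so does $\pi$.
\end{proof}

\begin{definition}[Sum]
We write $\pi \oplus \rho$ for $\omega\,[\alpha.\pi, \alpha.\rho]$,
where $\alpha$ is fresh. The symbol $\oplus$ has the lowest priority
and associates to the right.
\end{definition}

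If $\pi$ and $\rho$ are proofs with holes of $A$, so is $\pi \oplus
\rho$, by giving $\omega$ the type $\top \vee \top$. If $\rho$ is a
proof with holes of some proposition, then $\omega\,\rho$ is a proof
with holes of every proposition.

For every stack $E$, the term $(\pi \oplus \rho)\,E$ reduces to
$\pi\,E \oplus \rho\,E$, where the two summands then reduce
independently. Also, every reduct of $\omega\,\rho\,E$ has the form
$\omega\,\rho'\,E'$, where $\rho'$ is a reduct of $\rho$. So, for a
constant $k_0 \geq 1$,
\begin{equation}\label{eq:size}
|(\pi \oplus \rho)\,E| = |\pi\,E| + |\rho\,E| + k_0
\qquad\qquad |\omega\,\rho\,E| \geq |\rho|
\end{equation}

\begin{definition}[Translation]
We define $\pi^\circ$ by induction on the size of $\pi$. If $z$ is an
introduction or an elimination, let $z^\flat$ be obtained by
translating its immediate subterms. Let $\rho_1, \dots, \rho_k$ be the
immediate subterms of $z$, with $\omega$ substituted for the bound
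variable if there is one. Let
$$T(z) = \begin{cases}
\omega\,\rho_1^\circ \oplus \dots \oplus \omega\,\rho_k^\circ \oplus
\rho_1^\circ \oplus \dots \oplus \rho_k^\circ \oplus \omega
& \mbox{if $z$ is a case}\\
\omega\,\rho_1^\circ \oplus \dots \oplus \omega\,\rho_k^\circ \oplus \omega
& \mbox{otherwise}
\end{cases}$$
Then
$$\alpha^\circ = \alpha \qquad\quad v^\circ = v^\flat \oplus T(v) \qquad\quad
(\pi\,e)^\circ = \pi^\circ\,e^\flat \oplus T(e)$$
Finally, let $\|\pi\| = |\pi^\circ|$.
\end{definition}

\begin{proposition}\label{prop:translation}
If $\pi$ is a proof with holes of $\Gamma \vdash A$, then so is
$\pi^\circ$. For all $\pi$, $\rho$ and $\alpha \neq \omega$, we have
$((\rho/\alpha)\pi)^\circ = (\rho^\circ/\alpha)\pi^\circ$. In
particular, $\|(\gamma/\alpha)\pi\| = \|\pi\|$ for every variable
$\gamma$.
\end{proposition}

\begin{proof}
The first two statements are proved by induction on the size of $\pi$.
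For the first, each $\rho_i$ is a proof with holes in the context
$\Gamma$, because $\omega$ replaces the discharged hypothesis. When
$z$ is a case, each $\rho_i$ proves the conclusion of the elimination.
So all the summands of $T(z)$ have the required type. For the second,
the clause used for $v$ or $\pi\,e$ depends only on the form of $v$ or
$e$, which substitution preserves.
\end{proof}

\subsection{From Weak To Strong Normalization}

\begin{proposition}\label{prop:decrease}
If $\pi'$ is a successor or a side term of $\pi$ in mode $\mc$, then
$\|\pi\| \geq \|\pi'\| + 1$.
\end{proposition}

\begin{proof}
Write $\tau \succ \tau'$ when $|\tau\,E| \geq |\tau'\,E| + 1$ for
every stack $E$, with $\infty + 1 = \infty$. This relation is
transitive. It is preserved when either side is reduced and when an
elimination is appended to both sides. By (\ref{eq:size}), we have
$\tau \oplus \rho \succ \tau$ and $\tau \oplus \rho \succ \rho$, and
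$\tau \succ \tau'$ implies $\tau \oplus \rho \succ \tau' \oplus \rho$.
Since $T(e)$ depends only on $e$, induction on $E$ gives
\begin{equation}\label{eq:context}
\tau^\circ \succ \rho^\circ \quad\mbox{implies}\quad
(\tau\,E)^\circ \succ (\rho\,E)^\circ
\end{equation}
We consider the three kinds of terms $\pi'$.
\begin{itemize}
\item {\em Head reduct.} Let $\pi = v\,e\,E$ and let $\rho$ be the
contractum of $v\,e$. By Proposition \ref{prop:translation},
$v^\flat\,e^\flat \to_\beta \rho^\circ$. As $(v\,e)^\circ \succ
v^\circ\,e^\flat \succ v^\flat\,e^\flat$, we get $(v\,e)^\circ \succ
\rho^\circ$, and we conclude with (\ref{eq:context}).

\item {\em Branch.} Let $\pi = \tau\,e\,E$, where $e$ is a case. By
Proposition \ref{prop:translation}, the variable that replaces the
bound variable of $e$ does not affect $\|\pi'\|$. So we may assume
that $\pi' = \rho_i\,E$, with $\rho_i$ as in the definition of $T(e)$.
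Then $(\tau\,e)^\circ \succ \rho_i^\circ$, and we conclude with
(\ref{eq:context}).

\item {\em Component.} In the same way, we may assume that $\pi'$ is
one of the terms $\rho_i$ in the definition of $T(z)$, where $\pi =
\tau\,E$ and $\tau$ is either the introduction $z$ or a term ending
with the elimination $z$. Then $\tau^\circ \succ
\omega\,\rho_i^\circ$. Let $E^\flat$ be the stack of the $e^\flat$,
for $e$ in $E$. Either $E$ is empty or, by induction on $E$,
$(\tau\,E)^\circ \succ \tau^\circ\,E^\flat$. Using (\ref{eq:size}), we
get
\[
\|\pi\| \;\geq\; |\tau^\circ\,E^\flat| \;\geq\;
|\omega\,\rho_i^\circ\,E^\flat| + 1 \;\geq\; \|\rho_i\| + 1 \qedhere
\]
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:four}
Every $\WNc$ theory is $\SNc$.
\end{theorem}

\begin{proof}
Every proof-term $\pi$ such that $\|\pi\|$ is finite is strongly
$\beta\mc$-normalizing. This follows by induction on $\|\pi\|$ from
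Propositions \ref{prop:decrease} and \ref{prop:closure}. If $\pi$ is a
proof in a $\WNc$ theory, then $\pi^\circ$ is a proof with holes by
Proposition \ref{prop:translation}, and $\|\pi\|$ is finite by
Proposition \ref{prop:holes}.
\end{proof}

\subsection{The Classification}

Allali and Hermant \cite{AH} prove that $\SC$ implies $\LK$ for
theories defined by an orthogonal system of proposition rewrite rules.
We state the classification for this class, which contains all the
counterexamples above. The other implications hold for all theories.

\begin{theorem}[Classification]
For theories defined by an orthogonal system of proposition rewrite
rules, one of the eight properties implies another if and only if
there is a path from the first to the second in the diagram
$$\begin{array}{ccccccc}
\SC & \Longrightarrow & (\SNc \Longleftrightarrow \WNc) &
\Longrightarrow & \SN & \Longrightarrow & \WN\\[0.5ex]
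\Downarrow & & \Downarrow & & & & \Downarrow\\[0.5ex]
\LK & & \LJ & \multicolumn{3}{c}{\Longrightarrow} & \CE
\end{array}$$
Each missing implication fails for a theory with a single closed rule.
\end{theorem}

\begin{proof}
The arrows are given by Propositions \ref{prop:easy} and
\ref{prop:adequacy}, Theorem \ref{thm:four} and \cite{AH}. Composed
with these arrows, any other implication would give one of the
following five:
\begin{itemize}
\item $\WN \Longrightarrow \SN$, which is refuted by Theorem \ref{thm:one},
\item $\SN \Longrightarrow \LJ$, which is refuted by Theorem \ref{thm:two},
\item $\SNc \Longrightarrow \LK$, which is refuted by Theorem \ref{thm:three},
\item $\LJ \Longrightarrow \WN$ and $\LK \Longrightarrow \CE$, which
are refuted by Proposition \ref{prop:old}. \qedhere
\end{itemize}
\end{proof}

\section{Application To Simple Type Theory}\label{sec:stt}

The language of $\calT_1$ is very poor, and one could suspect that
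more expressive means would turn the infinite reduction of $\Omega$
into a proof without normal form. We show that higher-order
quantification does not.

\subsection{Adding One Recursive Proposition}

Consider simple type theory as a theory modulo \cite[Definition
1]{DH}, with its sort $o$ and its predicate symbol $\varepsilon$. We
write application as juxtaposition. Let $\calT_1^+$ be its extension
with a constant $r$ of sort $o$ and the rule
$$\varepsilon(r) \lra \neg\,\forall y\,\neg\,\bigl(\varepsilon(y) \imp
\forall p\,(\varepsilon(p\,r) \imp \varepsilon(p\,y))\bigr)$$
where $y$ has sort $o$ and $p$ has sort $o \to o$. The rewrite system
is orthogonal.

Similarly, let $F_\omega^+$ be Girard's System $F_\omega$
\cite{Girard}, with explicit type annotations, extended with a type
constant $R$ and with the equation
$$R \;=\; \neg\,\forall Y{:}{*}\;\neg\,\bigl(Y \to
\forall P{:}{*}{\to}{*}\;(P\,R \to P\,Y)\bigr)$$
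in the conversion rule. Here $\neg A$ stands for $A \to \forall
Z{:}{*}\;Z$. The equation is used for typing only. Expressions are
reduced by $\beta$, including inside annotations.

\begin{theorem}\label{thm:stt}
The theory $\calT_1^+$ is $\WN$ and not $\SN$. In $F_\omega^+$, every
well-typed expression has a $\beta$-normal form, and some closed
well-typed term has an infinite $\beta$-reduction.
\end{theorem}

\begin{proof}
Simple type theory has a $\calC_\mw$-valued model where the domain of
sort $o$ is $C$, the domains of arrow sorts are full function spaces,
and $\varepsilon$ is the identity \cite[Proposition 3]{DH}. Interpret
$r$ by a candidate $a \neq \tbot$, and consider the proposition
$\varepsilon(y) \imp \forall p\,(\varepsilon(p\,r) \imp
\varepsilon(p\,y))$. If $y$ is assigned $a$, it denotes $a \timp I$.
If $y$ is assigned $b \neq a$, then $p$ takes arbitrary values at $a$
and $b$, so it denotes $b \timp J$. The largest of the sets $b \timp
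J$ is obtained for $b = \tbot$. By Proposition \ref{prop:key}, the
union of all these denotations is $\tbot \timp I$. As in Theorem
\ref{thm:one}, the right-hand side of the rule therefore denotes the
candidate $a_0$ of (\ref{eq:a0}). This candidate contains the
introduction $\lambda\alpha\,\gamma$, so it differs from $\tbot$ and
we may take $a = a_0$. Thus $\calT_1^+$ is $\WN$. The term $\Omega$ is
a proof in $\calT_1^+$: read $y \in r$ as $\varepsilon(y)$, and
instantiate $p$ with the identity combinator instead of $r$.

In $F_\omega^+$, conversion is generated by an orthogonal system, so
reduction preserves typing by the usual argument. Interpret the kind
$*$ by $C$, arrow kinds by full function spaces, $\to$ by $\timp$ and
$\forall$ by $\tfa$. The computation above remains valid when the
conclusion $\tbot$ of the two negations is replaced by the denotation
of $\forall Z{:}{*}\;Z$. It gives a value of $R$ that satisfies the
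equation.

Now erase a term into a proof-term by dropping annotations, and by
mapping type abstraction to $\tup{\cdot}$ and type application to
$\bu$. The cases of $\imp$ and $\forall$ in the proof of Proposition
\ref{prop:adequacy} show that the erasure of a well-typed term is in
$N$. Every $\beta$-step of the erasure comes from a $\beta$-step of
the term. So a well-typed term reduces to one whose erasure is normal.
The remaining redexes lie in type constructors. Constructors are
simply typed $\lambda$-terms over the kinds, so they normalize, and
normalizing them leaves the erasure unchanged. Finally, $\Omega$ is
the erasure of a well-typed term, with $P$ instantiated by $\lambda
X{:}{*}\;X$. Its infinite reduction lifts to this term, which we close
by abstracting over $\xi$ and $\zeta$.
\end{proof}

\subsection{Comparison}

S{\o}rensen \cite{Sorensen} and Xi \cite{Xi} derive strong from weak
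$\beta$-normalization in several typed $\lambda$-calculi by
continuation-passing translations. Barthe, Hatcliff and S{\o}rensen
\cite{BHS} extend this to a class of pure type systems that contains
$F_\omega$. These translations change the types, so they need not
respect a given congruence. Theorem \ref{thm:stt} shows that this
obstacle cannot be avoided: there is no translation of $F_\omega^+$
into itself such that a term strongly normalizes whenever its image
has a normal form. It also shows that the theorem of \cite{OpenAI},
which covers all pure type systems, does not survive the addition of
one equation between types. For recursive type equations in System
$F$, strong normalization is characterized by Mendler's positivity
condition \cite{Mendler}. In our equation, $R$ occurs only as the
argument of a quantified type operator, which has no counterpart in
that system.

Cousineau \cite{Cousineau} gives a complete semantic criterion for
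strong normalization in minimal deduction modulo by adjusting the
notion of candidate. Our results show that the choice of this notion
matters: $\calT_1$ has a model in $\calC_\mw$ and none in $\calC_\ms$,
the theory $\calT_2$ has a model in $\calC_\ms$ and none in
$\calC_\mc$, and $\calT_3$ has a model in $\calC_\mc$ and none in
$\{0,1\}$. The link between non-determinism and unions of candidates,
which underlies the first two examples, has been studied by Riba
\cite{Riba}.

Dowek and Werner \cite{DW} use ultra-reduction to reach the
intuitionistic sequent calculus, and an additional hypothesis on the
theory to reach the classical one. Theorems \ref{thm:two} and
\ref{thm:three} show that some strengthening is necessary at each of
these two steps.

\subsection{Conclusion}

In deduction modulo, the existence of $\beta$-normal forms says
nothing about termination, and termination of $\beta$-reduction does
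not give cut elimination in the sequent calculus. Commuting
conversions remove both defects. This bears on the question that
closes \cite{DH}. If a semantic construction shows that every proof of
a theory reduces to a $\beta\mc$-normal form, then Theorem
\ref{thm:four} gives strong normalization with no further work. If it
only reaches $\beta$-normal forms, Theorem \ref{thm:one} shows that no
general argument can supply the rest.

We have not studied proof reduction in classical logic. Since
$\calT_3$ is classically inconsistent, it does not tell how classical
normalization compares with super-consistency.

\begin{thebibliography}{99}

\bibitem{AH} L.~Allali and O.~Hermant. Semantic A-translations and
super-consistency entail classical cut elimination. In {\em LPAR-19},
LNCS 8312, Springer, 2013. arXiv:1401.0998.

\bibitem{Ando} Y.~Ando. Church--Rosser property of a simple reduction
for full first-order classical natural deduction. {\em Annals of Pure
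and Applied Logic}, 119:225--237, 2003.

\bibitem{Barendregt} H.~Barendregt. {\em The Lambda Calculus: Its
Syntax and Semantics}. North-Holland, revised edition, 1984.

\bibitem{BHS} G.~Barthe, J.~Hatcliff, and M.~H. S{\o}rensen. Weak
normalization implies strong normalization in a class of non-dependent
pure type systems. {\em Theoretical Computer Science}, 269:317--361,
2001.

\bibitem{Cousineau} D.~Cousineau. On completeness of reducibility
candidates as a semantics of strong normalization. {\em Logical
Methods in Computer Science}, 8(1:03), 2012.

\bibitem{TVA} G.~Dowek. Truth values algebras and proof normalization.
In {\em TYPES 2006}, LNCS 4502, Springer, 2007. arXiv:2305.07311.

\bibitem{Survey} G.~Dowek. Deduction modulo theory. arXiv:1501.06523,
2015.

\bibitem{DHK} G.~Dowek, T.~Hardin, and C.~Kirchner. Theorem proving
modulo. {\em Journal of Automated Reasoning}, 31(1), 2003.

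\bibitem{DH} G.~Dowek and O.~Hermant. A simple proof that
super-consistency implies cut elimination. {\em Notre Dame Journal of
Formal Logic}, 53(4), 2012. Numbering as in arXiv:2304.10975.

\bibitem{DW} G.~Dowek and B.~Werner. Proof normalization modulo. {\em
The Journal of Symbolic Logic}, 68(4):1289--1316, 2003.

\bibitem{Geuvers} H.~Geuvers. {\em Logics and Type Systems}. PhD
thesis, University of Nijmegen, 1993. Conjecture 8.1.2.

\bibitem{Girard} J.-Y. Girard. {\em Interpr\'etation fonctionnelle et
\'elimination des coupures de l'arithm\'etique d'ordre sup\'erieur}.
Doctoral thesis, Universit\'e Paris 7, 1972.

\bibitem{Hermant} O.~Hermant. Semantic cut elimination in the
intuitionistic sequent calculus. In {\em TLCA 2005}, LNCS 3461,
221--233. Springer, 2005.

\bibitem{JM} F.~Joachimski and R.~Matthes. Short proofs of
normalization for the simply-typed $\lambda$-calculus, permutative
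conversions and G\"odel's T. {\em Archive for Mathematical Logic},
42:59--87, 2003.

\bibitem{Klop} J.~W. Klop. {\em Combinatory Reduction Systems}. PhD
thesis, Utrecht University, 1980.

\bibitem{Mendler} N.~P. Mendler. Inductive types and type constraints
in the second-order lambda calculus. {\em Annals of Pure and Applied
Logic}, 51:159--172, 1991.

\bibitem{Nederpelt} R.~P. Nederpelt. {\em Strong Normalization in a
Typed Lambda Calculus with Lambda Structured Types}. PhD thesis,
Eindhoven University of Technology, 1973.

\bibitem{OpenAI} OpenAI. Weak and strong normalization in pure type
systems. Preprint, 25 September 2026, {\tt github.com/openai/math}.

\bibitem{Prawitz} D.~Prawitz. {\em Natural Deduction. A
Proof-Theoretical Study}. Almqvist and Wiksell, 1965.

\bibitem{RS} F.~van Raamsdonk and P.~Severi. On normalisation.
Technical report CS-R9545, CWI, 1995.

\bibitem{Riba} C.~Riba. On the stability by union of reducibility
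candidates. In {\em FoSSaCS 2007}, LNCS 4423, Springer, 2007.

\bibitem{Sorensen} M.~H. S{\o}rensen. Strong normalization from weak
normalization in typed $\lambda$-calculi. {\em Information and
Computation}, 133:35--71, 1997.

\bibitem{TvD} A.~S. Troelstra and D.~van Dalen. {\em Constructivism in
Mathematics}. North-Holland, 1988.

\bibitem{Xi} H.~Xi. Weak and strong beta normalisations in typed
$\lambda$-calculi. In {\em TLCA 1997}, LNCS 1210, Springer, 1997.

\end{thebibliography}

\end{document}
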